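\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*),itemsep=0pt,topsep=2pt}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\scB}{\mathscr{B}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfI}{\mathsf{I}}
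\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\qen}{\hfill$\triangleleft$}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\begin{center}
{\LARGE\textbf{Homotopy Sheaves on Ordinary and Higher Sites}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine which homotopy theories are described by \v{C}ech descent on an ordinary Grothendieck site. We show that every accessible left exact localisation of the presheaves of spaces on an ordinary category is the $\infty$-category of sheaves on an ordinary site. This gives a Giraud theorem: an $\infty$-topos comes from an ordinary site if and only if it has a small dense subcategory of discrete objects. In particular, hyperdescent on an ordinary site is always \v{C}ech descent on another ordinary site. We then show that the analogous statement fails at every higher finite level: there is a $(2,1)$-site whose hypersheaves are not the sheaves on any $(n,1)$-site with $n$ finite. Together with the recent theorem that every $\infty$-topos has an $\infty$-categorical site, it follows that $(n,1)$-sites present all left exact localisations of presheaves on $(n,1)$-categories precisely for $n=0$, $1$ and $\infty$.
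\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

A Grothendieck topology prescribes the gluing problems that a sheaf has to solve. For sheaves of sets, every reasonable gluing condition is of this kind: the left exact localisations of a presheaf category correspond to the topologies on the indexing category~\cite{SGA4}. For sheaves of spaces this is no longer so. A site $(\scD,\sigma)$ has an $\infty$-category $\Sh(\scD,\sigma)$ of presheaves satisfying \v{C}ech descent, and a subcategory $\Sh(\scD,\sigma)^\hyp$ of presheaves satisfying descent for all hypercoverings. The second is the homotopy theory of Joyal and Jardine~\cite{Jar87}. The two differ in general~\cite[App.~A]{DHI04}, and further left exact localisations may lie between them. Topologies classify the localisations of the first kind~\cite[Prop.~6.2.2.17]{HTT} and also those of the second kind~\cite{TV05}; see~\cite{ABFJ2} for a comparison.

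Our starting point is Bunk's study of homotopy sheaves on generalised spaces~\cite{Bunk}. It is set on an ordinary site which need not have finite limits, the main example being cartesian spaces with good open coverings, and it imposes \v{C}ech descent only. Bunk shows that right Kan extension to the free cocompletion of the site preserves sheaves. He characterises the extended sheaves by descent together with a second condition, namely that they turn colimits into limits. Like hyperdescent, this condition is not formulated in terms of covering sieves. It is natural to ask whether such additional conditions are needed, or whether they only reflect the choice of site:
\begin{enumerate}
\item Which homotopy theories are given by \v{C}ech descent on an ordinary site? Is hyperdescent among them?
\item What happens for sites whose underlying category is an $(n,1)$-category?
\end{enumerate}

We call an $\infty$-category with $(n{-}1)$-truncated mapping spaces an \emph{$n$-category}, and a small $n$-category with a Grothendieck topology an \emph{$n$-site}. Thus $0$-sites are partially ordered and $1$-sites are ordinary sites. If one requires finite limits, both questions were answered by Lurie: the $n$-sites with finite limits present exactly the $n$-localic $\infty$-topoi~\cite[Sec.~6.4.5]{HTT}. This excludes, for example, the hypersheaves on the Hilbert cube. Without finite limits the comparison lemma breaks down, and \v{C}ech descent depends on the site and not only on its topos~\cite[Sec.~20.4]{SAG}; see also~\cite[Sec.~6]{Ste23}. One can present every $\infty$-topos by enlarging the notion of a site~\cite{ABFJ1,Ste23}. Whether Grothendieck topologies on $\infty$-categories already suffice was a long-standing question, for which Lurie had suggested hypercompletions as possible counterexamples. It was recently answered positively in~\cite{Sheaf26}, where its history is recounted. That theorem is the result closest to ours. It concerns the case $n=\infty$, whereas we treat all finite $n$; we do not use it in our proofs.

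Our answer to the first question is the following (see Section~\ref{sec:ordinary}).

\begin{theorem}
\label{thm:A}
Let $\scD$ be a small ordinary category, and let $\sfX\subset\PSh(\scD)$ be an accessible left exact localisation. There exist a small ordinary site $(\scC,\tau)$ with finite hom-sets and a functor $\pi\colon\scC\to\scD$ with the following properties:
\begin{enumerate}
\item A presheaf $F$ on $\scD$ lies in $\sfX$ if and only if $\pi^*F$ is a $\tau$-sheaf.
\item The functor $\pi^*\colon\sfX\to\Sh(\scC,\tau)$ is an equivalence.
\end{enumerate}
If $\scD$ is a poset, then $\scC$ can be chosen to be a poset.
\end{theorem}

In Section~\ref{sec:applications} we deduce an intrinsic form of this result and apply it to hyperdescent (Theorem~\ref{thm:Giraud} and Corollary~\ref{cor:hyper}):

\begin{corollary}
\begin{enumerate}
\item An $\infty$-topos is the $\infty$-category of sheaves on an ordinary site if and only if it has a small dense subcategory of $0$-truncated objects.
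\item The hypersheaves on any ordinary site are the \v{C}ech sheaves on another ordinary site. In particular, every Joyal--Jardine model category is Quillen equivalent to a \v{C}ech-local model category of simplicial presheaves.
\end{enumerate}
\end{corollary}

We also list all homotopy theories that arise from the sites of a given Grothendieck topos (Corollary~\ref{cor:all sites}). Further, we characterise Bunk's extended sheaves by descent alone (Corollary~\ref{cor:generalised}).

As the answer is positive for $n\leq1$ and for $n=\infty$, one might expect it to be positive in between. In Section~\ref{sec:higher} we show that it is not. Put $K=B(\ZZ/2)$, and let $\sfT$ be the $2$-category freely generated by objects $0,1,2,\ldots$ and a $K$-indexed family of morphisms $l+1\to l$ for each $l$. Declare every non-empty sieve to be covering. A sheaf on this site $(\sfT,\sigma)$ is a sequence of spaces $F_l$ with equivalences $F_l\simeq\Map(K,F_{l+1})$.

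\begin{theorem}
\label{thm:B}
The $\infty$-topos $\Sh(\sfT,\sigma)^\hyp$ is not equivalent to the $\infty$-category of sheaves on an $n$-site, for any finite $n$.
\end{theorem}

A $2$-category is an $n$-category for each $n\geq2$. Hence the two theorems, together with~\cite{Sheaf26} for $n=\infty$, give:

\begin{corollary}
Let $0\leq n\leq\infty$. The statement `every accessible left exact localisation of the presheaves on a small $n$-category is the $\infty$-category of sheaves on an $n$-site' holds if and only if $n\in\{0,1,\infty\}$.
\end{corollary}

The reason for this pattern is that a finitely presented set is a finite space, while a finitely presented groupoid such as $K$ need not be one. To prove Theorem~\ref{thm:A}, we first pass to an $\infty$-category over $\scD$ on which the defining conditions of $\sfX$ come from sieves. We then replace it by an ordinary category of finite cones. The second step adapts Deligne's replacement of a filtered category by a directed set~\cite[Exp.~I, 8.1.6]{SGA4} and its $\infty$-categorical version~\cite[Sec.~5.3.1]{HTT}. To prove Theorem~\ref{thm:B}, we show that a truncated site has to lift $K$-indexed families of morphisms as a whole. A genericity argument, in the spirit of the Baire category theorem, then uses the infinite homology of $K$ to detect a presheaf with contractible stalk. We do not give an intrinsic description of the $\infty$-topoi that have an $n$-site for $2\leq n<\infty$.

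\subsection*{Conventions}

\paragraph*{Categories.}
We model $\infty$-categories by quasi-categories and follow~\cite{HTT}. Ordinary categories are identified with their nerves. We write $\sfS$ for the $\infty$-category of spaces, $\PSh(\sfC)=\Fun(\sfC^\op,\sfS)$, and $y_c$ for the presheaf represented by $c$. A functor $f$ of small $\infty$-categories induces adjoint functors $f_!\dashv f^*\dashv f_*$ on presheaves. If $f$ is a cartesian fibration, then $f_!$ is computed by colimits over the opposites of the fibres~\cite[Prop.~4.3.3.10]{HTT}.

\paragraph*{Sites.}
Sites are small and need not have any limits. A sheaf is a presheaf which is local with respect to all covering sieves $S\subset y_c$. Sheafification is denoted by $a_\tau$; it is left exact~\cite[Prop.~6.2.2.7]{HTT}. On an ordinary site, the \v{C}ech nerve of a covering family is objectwise equivalent to the sieve it generates. Thus $\Sh(\scC,\tau)$ is presented by the \v{C}ech-local model structure used in~\cite{Bunk}.

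\paragraph*{Localisations.}
Left exact localisations are always accessible, and we view them as full subcategories. We use freely that in an $\infty$-topos colimits are universal and satisfy descent, and that a monomorphism which is an effective epimorphism is an equivalence.

\section{Grothendieck sites and local equivalences}
\label{sec:sites}

Here we give a criterion for a functor $\pi$ to have the properties in Theorem~\ref{thm:A}. We begin with two standard facts. The first is implicit in the proof of~\cite[Prop.~6.1.5.2]{HTT}; see also~\cite{AL18}.

\begin{lemma}
\label{lem:flat}
Let $\sfC$ be a small $\infty$-category, $\sfX$ an $\infty$-topos, and $v\colon\PSh(\sfC)\to\sfX$ a colimit-preserving functor.
\begin{enumerate}
\item If $v$ preserves the terminal object and pullbacks of cospans of representables, then $v$ is left exact.
\item Let $v$ be left exact. The sieves inverted by $v$ form a topology $\tau_v$. A sieve $S\subset y_c$ is covering as soon as $vS\to vy_c$ is an effective epimorphism. Every monomorphism inverted by $v$ is inverted by $a_{\tau_v}$.
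\end{enumerate}
\end{lemma}

\begin{proof}
Ad~(1): By universality of colimits, $v$ preserves every pullback over a representable. Given $F\to H$, write $H$ as the colimit of all $y_c\to H$ and put $F_c=F\times_Hy_c$. The transformation $vF_c\to vy_c$ is cartesian, because its naturality squares are images of pullbacks over representables. Its colimit is $vF\to vH$. Descent~\cite[Thm.~6.1.3.9]{HTT} gives $vF_c\simeq vF\times_{vH}vy_c$. By universality of colimits once more, $v$ preserves all pullbacks.

Ad~(2): The second assertion holds since $v$ preserves monomorphisms. The third holds since a monomorphism is the colimit of its pullbacks to representables. The sieves in question include the maximal ones and are stable under pullback. Suppose that $R\subset y_c$ is inverted, and that $f^*S$ is inverted for every $f\in R$. Then $S\cap R\to R$ is a colimit of inverted morphisms. Hence $vS\to vy_c$ is an effective epimorphism, and $S$ is inverted.
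\end{proof}

Until the end of Section~\ref{sec:ordinary} we fix a small ordinary category $\scD$ and a left exact localisation $L\colon\PSh(\scD)\to\sfX$. Let $W$ be the class of morphisms inverted by $L$. It is closed under colimits and finite limits of arrows.

\begin{definition}
A \emph{$W$-cover} of $d\in\scD$ is a morphism $A\to y_d$ in $W$. A $W$-cover $B\to y_d$ \emph{refines} $A\to y_d$ if there is a morphism $B\to A$ over $y_d$.
\end{definition}

\begin{lemma}
\label{lem:covers}
\begin{enumerate}
\item There is a set of $W$-covers $\{w_s\colon A_s\to y_{d_s}\}_{s\in\Lambda}$ such that every $W$-cover is refined by one of them.
\item Let $W'$ be a class of $W$-covers such that every $w_s$ is refined by a member of $W'$. Then the $W'$-local presheaves are exactly the objects of $\sfX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad~(1): As a full subcategory of the arrow category, $W$ is a pullback of presentable $\infty$-categories along colimit-preserving functors. So it is presentable~\cite[Prop.~5.5.3.13]{HTT}, and there is a set $W_0\subset W$ such that each member of $W$ is a colimit of members of $W_0$. Write a $W$-cover $A\to y_d$ as a colimit of arrows $A_i\to B_i$ in $W_0$. The identity of $d$ lifts to some $B_i(d)$, and then $A_i\times_{B_i}y_d\to y_d$ is a refinement. The covers obtained by pulling back members of $W_0$ to representables form a set.

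Ad~(2): Objects of $\sfX$ are $W'$-local. Let $f\colon F\to F'$ be a morphism in $W$ between $W'$-local presheaves. For any $y_d\to F'$, the $W$-cover $F\times_{F'}y_d\to y_d$ is refined by some $B\to y_d$ in $W'$. The resulting map $B\to F$ extends to $y_d$. Since $F'$ is $W'$-local, this extension lifts the given section of $F'$. Thus $f$ is objectwise surjective on $\pi_0$. The iterated diagonals of $f$ are again morphisms in $W$ between $W'$-local presheaves, so the same holds for them. Therefore $f$ is an equivalence. Now take $f$ to be the unit $F\to LF$.
\end{proof}

We fix a set $\{w_s\}_{s\in\Lambda}$ as in the lemma. Every object of $\scD$ occurs among the $d_s$, since identities are $W$-covers.

\begin{proposition}
\label{prop:criterion}
Let $\pi\colon\scC\to\scD$ be a functor from a small ordinary category such that
\begin{enumerate}[label=(\alph*)]
\item the functor $v=L\pi_!$ is left exact,
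\item for every $z\in\scC$ the functor $\scC_{/z}\to\scD_{/\pi z}$ is essentially surjective, and
\item for every $s\in\Lambda$ there are an object $x$ with $\pi x\cong d_s$ and a sieve $S\subset y_x$ such that $\pi_!S\to y_{d_s}$ factors as an effective epimorphism $\pi_!S\to A_s$ followed by $w_s$.
\end{enumerate}
Then assertions (1) and (2) of Theorem~\ref{thm:A} hold for $\pi$ and $\tau=\tau_v$.
\end{proposition}

\begin{proof}
Let $W'$ consist of the morphisms $\pi_!S\to y_{\pi x}$, where $S\subset y_x$ is a covering sieve. These are $W$-covers. The sieves in~(c) are covering by Lemma~\ref{lem:flat}(2), so each $w_s$ is refined by a member of $W'$. By adjointness, $\pi^*F$ is a sheaf if and only if $F$ is $W'$-local. Assertion~(1) now follows from Lemma~\ref{lem:covers}(2).

Next, we claim that $a_\tau$ inverts the unit $\eta\colon y_x\to\pi^*y_{\pi x}$, for each $x\in\scC$. This is a morphism of set-valued presheaves. By a triangle identity, $v\eta$ has a retraction. Its source and target are $0$-truncated, so $v\eta$ is a monomorphism. Thus $v$ inverts the diagonal of $\eta$, which is a monomorphism. By Lemma~\ref{lem:flat}(2), so does $a_\tau$. Hence $a_\tau\eta$ is a monomorphism.

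It remains to see that $\eta$ is locally surjective. Let $h\colon\pi x'\to\pi x$ be a morphism in $\scD$. Let $S$ be the sieve of those $f\colon z\to x'$ for which $h\circ\pi f=\pi f'$ for some $f'\colon z\to x$. We have to show that $S$ is covering. By~(a), the morphism
\[
	\pi_!(y_{x'}\times y_x)\longrightarrow y_{\pi x'}\times y_{\pi x}
\]
lies in $W$. Its pullback along $(1,h)$ is a $W$-cover $P\to y_{\pi x'}$. If $k\colon d\to\pi x'$ is in the image of $P(d)$, there are morphisms $f\colon z\to x'$, $f'\colon z\to x$ and $i\colon d\to\pi z$ with
\[
	\pi f\circ i=k\qquad\text{and}\qquad\pi f'\circ i=h\circ k\,.
\]
By~(b) we may take $i$ to be an isomorphism, and then $f\in S$. So the image of $\pi_!S$ in $y_{\pi x'}$ contains the image of $P$. It follows that $vS\to vy_{x'}$ is an effective epimorphism, which proves the claim.

Let $H$ be a sheaf. The counit $\pi^*\pi_*H\to H$ is given at $x$ by restriction along $\eta$, so it is an equivalence. In particular, $\pi_*H\in\sfX$ by assertion~(1). Thus $\pi^*\dashv\pi_*$ restricts to an adjunction between $\sfX$ and $\Sh(\scC,\tau)$ with invertible counit. By~(c), $\pi$ is essentially surjective, so that $\pi^*$ is conservative. Hence the unit is invertible as well.
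\end{proof}

\section{Ordinary sites for left exact localisations}
\label{sec:ordinary}

We construct the functor $\pi$ as a composite $\scC\to\sfE\to\scD$. The $\infty$-category $\sfE$ takes care of condition~(c) in Proposition~\ref{prop:criterion}. The passage to $\scC$ removes its higher morphisms.

\subsection{Turning local equivalences into sieves}

Let $\scG$ be the following ordinary category. Its objects are pairs $g=(c,\phi)$, where $c\in\scD$ and $\phi$ is a finite set of pairs $(s,f)$ with $s\in\Lambda$ and $f\colon c\to d_s$. A morphism $(c',\phi')\to(c,\phi)$ is a morphism $k\colon c'\to c$ such that $(s,fk)\in\phi'$ for all $(s,f)\in\phi$. The projection $r\colon\scG\to\scD$ is a faithful cartesian fibration. Its fibres are posets of finite subsets under reverse inclusion. Therefore
\[
	(r_!F)(c)\simeq\colim_{\phi}F(c,\phi)
\]
is a filtered colimit, and $r_!$ is left exact.

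The assignment $(c,\phi)\mapsto\phi$ is a contravariant functor from $\scG$ to finite sets over $\Lambda$. The morphisms $f$ define a natural map $y_c\to\prod_{(s,f)\in\phi}y_{d_s}$. We obtain a functor
\[
	M\colon\scG\longrightarrow\PSh(\scD)\,,\qquad
	M(c,\phi)=y_c\underset{\prod_{(s,f)\in\phi}y_{d_s}}{\times}\ \prod_{(s,f)\in\phi}A_s\,.
\]
Since $\phi$ is finite, the projection $M(g)\to y_{rg}$ lies in $W$.

\begin{definition}
Let $\sfE$ be the comma $\infty$-category of triples $e=(d,g,b)$, where $d\in\scD$, $g\in\scG$ and $b\colon y_d\to M(g)$. We write $q\colon\sfE\to\scD$ and $t\colon\sfE\to\scG$ for the projections.
\end{definition}

This $\infty$-category is essentially small, and we choose a small quasi-category representing it. The functor $q$ is a cartesian fibration. Its fibre $\sfE_d$ is the category of elements of $M(-)(d)\colon\scG\to\sfS$.

\begin{proposition}
\label{prop:E}
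\begin{enumerate}
\item For every finite diagram $k\mapsto e_k$ in $\sfE$, the canonical morphism $q_!(\lim_ky_{e_k})\to\lim_ky_{qe_k}$ lies in $W$.
\item For every $s\in\Lambda$ there are an object $e_s$ over $d_s$ and a sieve $R_s\subset y_{e_s}$ whose image under $q_!$ is $w_s\colon A_s\to y_{d_s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The formula for mapping spaces in a comma $\infty$-category reads as
\begin{equation}
\label{eq:comma}
	y_e\simeq q^*y_d\underset{q^*M(g)}{\times}t^*y_g\,,
\end{equation}
naturally in $e=(d,g,b)$. The functor $q_!$ is computed by colimits over the fibres. This has two consequences. First, the adjoint $q_!t^*y_g\to M(g)$ of the map in~\eqref{eq:comma} is an equivalence, because a functor $\scG\to\sfS$ is the colimit of the corepresentables over it. The colimit-preserving functors $Lq_!t^*$ and $Lr_!$ thus agree on representables, so $Lq_!t^*$ is left exact. Second, since colimits of spaces are universal, we have
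\[
	q_!\big(q^*U\times_{q^*U'}F\big)\simeq U\times_{U'}q_!F
\]
for all morphisms $U\to U'$ in $\PSh(\scD)$ and $F\to q^*U'$ in $\PSh(\sfE)$.

Ad~(1): Write $e_k=(d_k,g_k,b_k)$. The functors $q^*$ and $t^*$ preserve limits, so we obtain
\[
	q_!\big(\lim_ky_{e_k}\big)\simeq\big(\lim_ky_{d_k}\big)\underset{\lim_kM(g_k)}{\times}q_!t^*\big(\lim_ky_{g_k}\big)\,.
\]
The canonical morphism is the first projection. It is a pullback of $q_!t^*(\lim_ky_{g_k})\to\lim_kq_!t^*y_{g_k}$, which lies in $W$ because $Lq_!t^*$ and $L$ are left exact.

Ad~(2): Put $g=(d_s,\emptyset)$ and $g'=(d_s,\{(s,1)\})$. The identity of $d_s$ induces a monomorphism $y_{g'}\to y_g$, and $M(g')\to M(g)$ is $w_s$. For $e_s=(d_s,g,1)$, formula~\eqref{eq:comma} gives $y_{e_s}\simeq t^*y_g$. We can therefore take $R_s=t^*y_{g'}$.
\end{proof}

\subsection{The category of finite cones}

Let $\widetilde\sfE=\sfE\times\NN^\op$, where $\NN$ is the poset of natural numbers. We call the second coordinate of a vertex its \emph{label}. Let $\scK_1$ be the ordinary category of finite simplicial sets over $\widetilde\sfE$. Let $\scK_0$ be the poset of finite simplicial subsets of $\widetilde\sfE$. We write $\scK$ for either of these, with the understanding that $\scK_0$ is used only when $\scD$ is a poset. In both cases $\scK$ is essentially small and has finite hom-sets and finite colimits. In $\scK_0$ the colimits are unions.

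Each $J\in\scK$ has an underlying diagram $k\mapsto e_k$ in $\sfE$. Suppose that this diagram is extended to a cone $J^\triangleleft\to\sfE$, and that $j$ exceeds all labels in $J$. Giving the cone point the label $j$ makes $J^\triangleleft$ into an object of $\scK$ under $J$. In the case of $\scK_0$, the map $J^\triangleleft\to\widetilde\sfE$ is indeed injective: a simplex of $J^\triangleleft$ is determined by the number of its vertices with label $j$ and by the face spanned by the other vertices.

Let $\lambda(J)=\lim_{k\in J}y_{e_k}$ be the presheaf of cones over $J$. It is classified by the right fibration $\sfE^{/J}\to\sfE$ of~\cite[Sec.~4.2.1]{HTT}, which is strictly functorial in $J$. This defines a functor $\lambda\colon\scK^\op\to\PSh(\sfE)$. Passing to fibres, we have
\begin{equation}
\label{eq:lambda}
	\lambda(J)(e)\simeq\Map_{/\sfE}(J,\sfE^{e/})\,,
\end{equation}
naturally in $J$. Here $\sfE^{e/}=\{e\}\times_\sfE\sfE^{\Delta^1}\to\sfE$ is the left fibration corepresented by $e$.

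\begin{definition}
Let $\scC\subset\scK^\op$ be the full subcategory on those $T$ for which $\lambda(T)$ is representable. Let $\rho\colon\scC\to\sfE$ be the functor with $y_{\rho T}\simeq\lambda(T)$, and put $\pi=q\rho$.
\end{definition}

Every cone $J^\triangleleft$ as above lies in $\scC$, and $\rho$ sends it to the image of its cone point. In particular, $\rho$ is essentially surjective. Moreover, a morphism $e\to\rho T$ is the same as a cone over $T$ with vertex $e$. Hence
\begin{equation}
\label{eq:lifting}
	\scC_{/T}\longrightarrow\sfE_{/\rho T}\quad\text{is essentially surjective, for each }T\in\scC\,.
\end{equation}
For $J\in\scK$, let $h_J$ be the set-valued presheaf on $\scC$ given by $h_J(T)=\Hom_\scK(J,T)$. The functor $J\mapsto h_J$ sends finite colimits in $\scK$ to limits, and $h_T=y_T$ for $T\in\scC$.

\begin{proposition}
\label{prop:cones}
For every $J\in\scK$, the canonical morphism $\rho_!h_J\to\lambda(J)$ is an equivalence.
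\end{proposition}

\begin{proof}
The source is the colimit of $\lambda(T)$ over all morphisms $J\to T$ in $\scK$ with $T\in\scC$. Fix $e\in\sfE$ and put $Y=\sfE^{e/}$. By~\eqref{eq:lambda}, we have to show that
\[
	\hocolim_{J\to T}\ \Map_{/\sfE}(T,Y)\longrightarrow\Map_{/\sfE}(J,Y)
\]
is a weak equivalence. A simplicial set is the homotopy colimit of its sets of simplices, so it suffices to prove this in each simplicial degree $m$. The $m$-simplices of $\Map_{/\sfE}(T,Y)$ are the maps over $\sfE$ from $T$ to
\[
	Y'=Y^{\Delta^m}\times_{\sfE^{\Delta^m}}\sfE\,.
\]
Fix a map $\xi\colon J\to Y'$ over $\sfE$. Let $\scF$ be the category of morphisms $J\to T$ with $T\in\scC$, together with an extension $\xi_T\colon T\to Y'$ of $\xi$ over $\sfE$. The homotopy colimit of a set-valued functor is the nerve of its category of elements. It is therefore enough to show that $\scF$ is weakly contractible.

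Evaluation at the initial vertex of $\Delta^m$ is a trivial fibration $Y'\to Y$~\cite[Cor.~2.1.2.9]{HTT}. So $Y'$ is a quasi-category with an initial object $o$. A section of the trivial fibration $Y'_{o/}\to Y'$ is the same as a retraction $\theta\colon(Y')^\triangleleft\to Y'$ sending the cone point to $o$. We fix such a retraction.

Let $j$ exceed all labels in $J$, and let $\scF_j\subset\scF$ be the full subcategory on which all labels are smaller than $j$. For $(T,\xi_T)\in\scF_j$, equip $T^\triangleleft$ with the map $\theta\circ\xi_T^\triangleleft$ to $Y'$, with the induced map to $\sfE$, and with the label $j$ at the cone point. This defines a functor $\scF_j\to\scF$. The same recipe makes $J^\triangleleft$ into an object of $\scF$, and there are natural morphisms
\[
	T\longrightarrow T^\triangleleft\longleftarrow J^\triangleleft\,.
\]
Thus the inclusion $\scF_j\to\scF$ is homotopic to a constant map on nerves. As $\scF$ is non-empty and is the increasing union of the $\scF_j$, it is weakly contractible.
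\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The category $\scC$ is ordinary and has finite hom-sets. It is a poset if $\scK=\scK_0$. We check the three conditions of Proposition~\ref{prop:criterion}.

Ad~(a): By Propositions~\ref{prop:cones} and~\ref{prop:E}(1), there are natural equivalences
\[
	v(h_J)\simeq Lq_!\lambda(J)\simeq\lim_{k\in J}Ly_{qe_k}\,.
\]
We claim that the right-hand side sends finite colimits in $\scK$ to limits. This can be tested by mapping an object $U\in\sfX$ into it. The functor $e\mapsto\Map(U,Ly_{qe})$ is set-valued, because $\scD$ is an ordinary category. Let $Z\to\sfE$ be the associated left fibration with discrete fibres. The limit of our functor over $J$ is then the set $\Hom_{/\sfE}(J,Z)$. For $\scK_1$ the claim follows at once. If $\scD$ is a poset, then $Z$ is a simplicial subset of $\sfE$. A union maps into $Z$ precisely if each of its members does, which proves the claim for $\scK_0$.

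The terminal presheaf on $\scC$ is $h_\emptyset$. The pullback of a cospan of representables is $h_J$, where $J$ is the corresponding pushout in $\scK$. Hence $v$ preserves these limits, and it is left exact by Lemma~\ref{lem:flat}(1).

Ad~(b): This follows from~\eqref{eq:lifting}, since $q$ is a cartesian fibration.

Ad~(c): Choose $x\in\scC$ over $e_s$. Let $S$ be the sieve of morphisms to $x$ which $\rho$ sends into $R_s$. The morphism $\rho_!S\to y_{e_s}$ factors through $R_s$. By~\eqref{eq:lifting}, the map $\rho_!S\to R_s$ is objectwise surjective on $\pi_0$. The functor $q_!$ preserves this property, being computed by colimits over the fibres. By Proposition~\ref{prop:E}(2), we obtain the required effective epimorphism $\pi_!S\to A_s$.
\end{proof}

\begin{remark}
\label{rmk:coefficients}
Theorem~\ref{thm:A} extends to presheaves with values in any complete, locally small $\infty$-category $\sfM$, for instance that of $(\infty,k)$-categories. Say that $F\colon\scD^\op\to\sfM$ is \emph{$\sfX$-local} if $\Map(m,F(-))\in\sfX$ for all $m\in\sfM$. The functors $\Map(m,-)$ commute with $\pi^*$ and $\pi_*$ and jointly detect equivalences. Hence $F$ is $\sfX$-local if and only if $\pi^*F$ is a sheaf, and $\pi^*$ identifies the $\sfX$-local functors with the $\sfM$-valued sheaves on $(\scC,\tau)$.
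\qen
\end{remark}

\section{Applications to homotopy sheaves}
\label{sec:applications}

\subsection{A Giraud theorem for ordinary sites}

A functor $\sfD\to\sfX$ from an essentially small $\infty$-category is \emph{dense} if the restricted Yoneda functor $\sfX\to\PSh(\sfD)$ is fully faithful. The following is the $\infty$-categorical form of a familiar fact.

\begin{lemma}
\label{lem:dense}
Let $\sfD\to\sfX$ be dense. Any essentially small full subcategory $\sfD'\subset\sfX$ containing its image is dense.
\end{lemma}

\begin{proof}
Let $h$ and $h'$ be the restricted Yoneda functors, and let $j\colon\sfD\to\sfD'$ be the induced functor, so that $h=j^*h'$. At $d'\in\sfD'$, the unit $h'X\to j_*hX$ is the map $\Map(d',X)\to\Map(hd',hX)$, which is an equivalence. Hence $j^*$ is fully faithful on the image of $h'$. Since $j^*h'$ is fully faithful, so is $h'$.
\end{proof}

\begin{theorem}
\label{thm:Giraud}
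Let $\sfX$ be an $\infty$-topos and $n\in\{0,1\}$. The following are equivalent:
\begin{enumerate}
\item $\sfX$ is equivalent to the $\infty$-category of sheaves on an $n$-site.
\item $\sfX$ has a small dense full subcategory of $(n{-}1)$-truncated objects.
\item $\sfX$ is a left exact localisation of the presheaves on a small $n$-category with finite limits.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\sfX=\Sh(\scC,\tau)$, the functor $c\mapsto a_\tau y_c$ is dense and takes $(n{-}1)$-truncated values. So (1) implies (2) by Lemma~\ref{lem:dense}. Given~(2), the same lemma allows us to assume that the dense subcategory $\scD$ is closed under finite limits. It is an $n$-category. The left adjoint of the fully faithful functor $\sfX\to\PSh(\scD)$ is left exact by~\cite[Prop.~6.1.5.2]{HTT}, which gives~(3). Finally, (3) implies (1) by Theorem~\ref{thm:A}.
\end{proof}

\subsection{Hyperdescent and the dependence on the site}

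\begin{corollary}
\label{cor:hyper}
For every ordinary site $(\scD,\sigma)$ there exist an ordinary site $(\scC,\tau)$ and a functor $\pi\colon\scC\to\scD$ which induces an equivalence
\[
	\pi^*\colon\Sh(\scD,\sigma)^\hyp\longrightarrow\Sh(\scC,\tau)\,.
\]
The adjunction $\pi_!\dashv\pi^*$ is a Quillen equivalence between the \v{C}ech-local projective model structure for $(\scC,\tau)$ and the projective version of the Joyal--Jardine model structure for $(\scD,\sigma)$. If $\scD$ is a poset, then $\scC$ can be chosen to be a poset.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:A} to $\sfX=\Sh(\scD,\sigma)^\hyp$. This $\infty$-category is presented by the Joyal--Jardine model structure~\cite[Prop.~6.5.2.14]{HTT}, whose projective version is a left Bousfield localisation of the projective model structure~\cite{DHI04}. The functor $\pi^*$ is right Quillen for the projective model structures and preserves local objects. So it is right Quillen for the localisations, and it induces an equivalence on the underlying $\infty$-categories.
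\end{proof}

Let $\scE$ be a Grothendieck topos. The $\infty$-topos $\Sh(\scD,\sigma)$ is the same for all sites of $\scE$ that have finite limits~\cite[Lemma~6.4.5.6]{HTT}. We denote it by $\Sh_\infty(\scE)$. We can now say exactly what happens when the assumption on limits is dropped.

\begin{corollary}
\label{cor:all sites}
Let $(\scC,\tau)$ range over all ordinary sites whose topos of set-valued sheaves is equivalent to $\scE$. Up to equivalence, the $\infty$-topoi $\Sh(\scC,\tau)$ are precisely the left exact localisations $\sfX$ with
\[
	\Sh_\infty(\scE)^\hyp\subset\sfX\subset\Sh_\infty(\scE)\,.
\]
\end{corollary}

\begin{proof}
Any such $\sfX$ has $\scE$ as its category of $0$-truncated objects, and it has an ordinary site by Theorem~\ref{thm:A}. Conversely, let $\sfX=\Sh(\scC,\tau)$. By Theorem~\ref{thm:Giraud}, it is a left exact localisation of $\PSh(\scD)$ for an ordinary category $\scD$ with finite limits. By~\cite[Props.~6.5.2.19 and 6.2.2.17]{HTT}, there is a topology $\sigma$ on $\scD$ such that $\sfX$ is obtained from $\Sh(\scD,\sigma)$ by inverting only $\infty$-connective morphisms. Thus $\sfX$ contains $\Sh(\scD,\sigma)^\hyp$. In particular, $(\scD,\sigma)$ is a site for $\scE$.
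\end{proof}

\subsection{Sheaves on generalised spaces}

We return to the setting of~\cite{Bunk}. Let $(\scB,\beta)$ be an ordinary site. Let $\widehat\scB$ be its category of set-valued presheaves, which is small in a larger universe; we work in that universe here. For $\scB$ the category of cartesian spaces, $\widehat\scB$ contains the diffeological spaces.

\begin{corollary}
\label{cor:generalised}
There exist an ordinary site $(\scC,\tau)$ and a functor $\pi\colon\scC\to\widehat\scB$ with the following property. A presheaf $F$ on $\widehat\scB$ with values in a complete, locally small $\infty$-category is the right Kan extension of a $\beta$-sheaf on $\scB$ if and only if $\pi^*F$ satisfies $\tau$-descent. Moreover, every $\tau$-sheaf arises in this way from an essentially unique $\beta$-sheaf.
\end{corollary}

\begin{proof}
Right Kan extension along the Yoneda embedding $i\colon\scB\to\widehat\scB$ is a fully faithful functor $\Sh(\scB,\beta)\to\PSh(\widehat\scB)$. Its left adjoint $a_\beta i^*$ is left exact. The claim follows from Theorem~\ref{thm:A} and Remark~\ref{rmk:coefficients}.
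\end{proof}

\section{Hypersheaves without a truncated site}
\label{sec:higher}

In this section we prove Theorem~\ref{thm:B}.

\subsection{The site and its point}

Let $K=B(\ZZ/2)$, the nerve of the group of order two.

\begin{definition}
Let $\sfT$ be the $2$-category with objects $l\in\NN$ and mapping spaces
\[
	\sfT(m,l)=K^{\{l,\ldots,m-1\}}\quad\text{for }m\geq l\,,\qquad\sfT(m,l)=\emptyset\quad\text{for }m<l\,.
\]
Composition is concatenation. We write $b_{m,l}\in\sfT(m,l)$ for the base point. For $m>l$ we write $\delta_{m,l}\colon K\to\sfT(m,l)$ for the inclusion of the factor with index $l$.
\end{definition}

As a simplicial category, $\sfT$ is freely generated by the families $\delta_{l+1,l}$. We can thus specify a presheaf $F$ on $\sfT$ by giving objects $F(l)$ and maps $K\to\Map(F(l),F(l+1))$. Note that $\delta_{m,l}\circ b_{m',m}=\delta_{m',l}$.

The morphisms $b_{m,l}$ form a tower in $\sfT$. Taking the colimit along it defines a left exact, colimit-preserving functor
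\[
	p^*\colon\PSh(\sfT)\longrightarrow\sfS\,,\qquad p^*F=\colim_lF(l)\,.
\]
The space $p^*y_l$ is connected and has a base point. The non-empty mapping spaces of $\sfT$ are connected. So a non-empty sieve on $l$ consists of all morphisms whose source is at least $m$, for some $m\geq l$. These are exactly the sieves inverted by $p^*$. By Lemma~\ref{lem:flat}(2) they form a topology $\sigma$. We put
\[
	\sfX=\Sh(\sfT,\sigma)^\hyp\,,\qquad X_l=Ly_l\,,
\]
where $L\colon\PSh(\sfT)\to\sfX$ is the localisation functor.

\begin{lemma}
\label{lem:point}
\begin{enumerate}
\item A morphism is inverted by $L$ if and only if it is inverted by $p^*$.
\item The object $X_l$ is $1$-truncated, and $y_l\to X_l$ is inverted by $a_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $p^*$ defines a point of $\Sh(\sfT,\sigma)$. Points invert $\infty$-connective morphisms, so $p^*$ factors through $L$. Conversely, suppose that $p^*$ inverts $f$. The image inclusions of $f$ and of its iterated diagonals are then monomorphisms inverted by $p^*$. By Lemma~\ref{lem:flat}(2), $a_\sigma$ inverts them. Thus $a_\sigma f$ is $\infty$-connective, and $Lf$ is an equivalence. For~(2), the sheaf $a_\sigma y_l$ is $1$-truncated and hence hypercomplete~\cite[Lemma~6.5.2.9]{HTT}.
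\end{proof}

\subsection{Comparing two presentations}
\label{sec:moves}

From now until the end of the proof, we assume that $\sfX\simeq\Sh(\sfC,\tau)$ for an $n$-site $(\sfC,\tau)$, where $2\leq n<\infty$. We identify these $\infty$-topoi. For $z\in\sfC$ we put $U_z=a_\tau y_z$; this is an $(n{-}1)$-truncated object of $\sfX$. Every $X\in\sfX$ gives presheaves on both sites,
\[
	X_{|\sfC}(z)=\Map(U_z,X)\qquad\text{and}\qquad X_{|\sfT}(l)=\Map(X_l,X)\,.
\]
Let $\sfI$ be the $\infty$-category of pairs $(z,\omega)$ with $z\in\sfC$ and $\omega\in p^*U_z$. The functor $p^*a_\tau$ preserves colimits, so
\begin{equation}
\label{eq:stalk1}
	p^*a_\tau F\simeq\colim_{(z,\omega)\in\sfI^\op}F(z)\qquad\text{for }F\in\PSh(\sfC)\,.
\end{equation}
Since $p^*a_\tau$ is left exact, $\sfI$ is cofiltered. For $X\in\sfX$ we thus have two descriptions of the stalk as a filtered colimit,
\begin{equation}
\label{eq:stalk2}
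	\colim_{(z,\omega)\in\sfI^\op}\Map(U_z,X)\ \simeq\ p^*X\ \simeq\ \colim_l\Map(X_l,X)\,.
\end{equation}
The structure maps evaluate at $\omega$ and at the base point of $p^*X_l$, respectively.

\begin{definition}
A \emph{position} is a triple $(z,l,\alpha)$, where $z\in\sfC$, $l\in\NN$ and $\alpha\colon X_l\to U_z$. A \emph{move} from $(z,l,\alpha)$ to a position $(z',l',\alpha')$ with $l'>l$ consists of two families of morphisms
\[
	\kappa\colon K\to\sfC(z',z)\qquad\text{and}\qquad\gamma\colon K\to\Map(U_{z'},X_l)
\]
for which there exist homotopies $\alpha\circ\gamma\simeq\kappa$ and $\gamma\circ\alpha'\simeq\delta_{l',l}$ of $K$-indexed families in $\sfX$.
\end{definition}

The following lemma is the only place where we use that $n$ is finite.

\begin{lemma}
\label{lem:move}
For every position $(z,l,\alpha)$ and every covering sieve $R\subset y_z$, there is a move from $(z,l,\alpha)$ such that $\kappa$ takes values in $R(z')$.
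\end{lemma}

\begin{proof}
Maps from $K$ to an $(n{-}1)$-truncated space are the same as maps from the finite complex $\mathbb{RP}^n$. Hence $\Map(K,-)$ commutes with filtered colimits of $(n{-}1)$-truncated spaces. All colimits below are of this kind.

Let $\epsilon\colon K\to p^*X_l$ be the common image of the families $\delta_{m,l}$, $m>l$. By~\eqref{eq:stalk2} there are $(z',\omega')\in\sfI$ and $\gamma\colon K\to\Map(U_{z'},X_l)$ which evaluates to $\epsilon$. Now apply~\eqref{eq:stalk1} to $F=R$, noting that $a_\tau R\simeq U_z$. After passing to a later stage of $\sfI^\op$, we find $\kappa\colon K\to R(z')$ which evaluates to $p^*(\alpha)\circ\epsilon$. The families $\alpha\circ\gamma$ and $\kappa$ have homotopic images in $p^*U_z$. Passing to a later stage again, we can assume that they are homotopic in $\Map(U_{z'},U_z)$.

By~\eqref{eq:stalk2} there are $l'>l$ and $\alpha'\colon X_{l'}\to U_{z'}$ which evaluates to $\omega'$. Both $\gamma\circ\alpha'$ and $\delta_{l',l}$ then evaluate to $\epsilon$. They become homotopic after we increase $l'$ and precompose $\alpha'$ with the corresponding morphism of the tower.
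\end{proof}

Let $\sfV$ be the derived $\infty$-category of $\FF$. We write $C_*\colon\sfS\to\sfV$ for the functor of chains and $\Omega^\infty$ for its right adjoint. For $j\geq0$, let $h_j$ be the non-zero class in $H_j(K;\FF)$. Consider a $\sfV$-valued presheaf $Q$ on any $\infty$-category and a family $\kappa\colon K\to\Map(z',z)$. The family induces a morphism $Q(z)\otimes C_*K\to Q(z')$. Inserting $h_j$ gives a morphism
\[
	\kappa[j]\colon Q(z)\longrightarrow\Sigma^{-j}Q(z')\,,
\]
natural in $Q$. We let a move from $(z,l,\alpha)$ to $(z',l',\alpha')$ act on $\sfV$-valued presheaves on $\sfC$ by $\kappa[l'-l]$. The degree of this operation records the length of the move.

\begin{definition}
A presheaf $Q\colon\sfC^\op\to\sfV$ is \emph{negligible} if, for every position $(z,l,\alpha)$ and every class in $H_*Q(z)$, some finite sequence of moves starting at $(z,l,\alpha)$ sends this class to zero.
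\end{definition}

\begin{lemma}
\label{lem:negligible}
If $F\in\PSh(\sfC)$ satisfies $a_\tau F\simeq1$, then $C_*F$ is negligible.
\end{lemma}

\begin{proof}
Negligible presheaves are closed under shifts. They are closed under direct sums, since a class has finitely many components and we can kill these one after another. They are closed under extensions $Q'\to Q\to Q''$: we first kill the image of a class in $Q''$, then lift the result to $Q'$ and kill the lift. So they form a stable subcategory closed under colimits. It follows that the morphisms $f$ in $\PSh(\sfC)$ for which the cofibre of $C_*f$ is negligible form a strongly saturated class.

This class contains every covering sieve $S\subset y_c$. Indeed, a class in $H_*(\sfC(z,c),S(z))$ is represented by a cycle supported on finitely many components of $\sfC(z,c)$, say those of $f_1,\ldots,f_r$. The sieve $R=\bigcap_if_i^*S$ on $z$ is covering. For a move as in Lemma~\ref{lem:move}, composition with $\kappa$ sends these components into $S(z')$. So this move kills the class.

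Our strongly saturated class therefore contains all morphisms inverted by $a_\tau$~\cite[Prop.~5.5.4.15]{HTT}, and in particular $F\to1$. Finally, $C_*1$ is negligible: its homology is concentrated in degree zero, and every move raises the degree.
\end{proof}

Now consider an infinite sequence of moves $(\kappa_i,\gamma_i)$ through positions $(z_i,l_i,\alpha_i)$, $i\in\NN$. Put $j_i=l_{i+1}-l_i$. We define colimit-preserving functors
\begin{alignat*}{2}
	N_\sfC&\colon\PSh(\sfC)\to\sfV\,,\qquad&N_\sfC(F)&=\colim_i\Sigma^{-l_i}C_*F(z_i)\,,\\
	N_\sfT&\colon\PSh(\sfT)\to\sfV\,,\qquad&N_\sfT(F)&=\colim_i\Sigma^{-l_i}C_*F(l_i)\,,
\end{alignat*}
whose transition maps are $\kappa_i[j_i]$ and $\delta_{l_{i+1},l_i}[j_i]$, respectively. A point $u$ of $F(z_0)$ defines a homology class $[u]$ of $N_\sfC(F)$, and likewise for points of $F(l_0)$ and $N_\sfT(F)$.

Let $\Phi\colon\PSh(\sfT)\to\PSh(\sfC)$ be the colimit-preserving functor with $\Phi(y_l)=(X_l)_{|\sfC}$. It satisfies $a_\tau\Phi\simeq L$, since both sides preserve colimits and agree on $\sfT$.

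\begin{lemma}
\label{lem:compare}
There is a natural equivalence $N_\sfC\circ\Phi\simeq N_\sfT$. If $\xi\colon U_{z_0}\to X_0$ satisfies $\xi\circ\alpha_0\simeq b_{l_0,0}$, then its component at $y_0$ sends $[\xi]$ to $[b_{l_0,0}]$.
\end{lemma}

\begin{proof}
For $X\in\sfX$ we have a sequence
\[
	\Sigma^{-l_0}C_*\Map(U_{z_0},X)\xrightarrow{\ \alpha_0^*\ }\Sigma^{-l_0}C_*\Map(X_{l_0},X)\xrightarrow{\gamma_0[j_0]}\Sigma^{-l_1}C_*\Map(U_{z_1},X)\xrightarrow{\ \alpha_1^*\ }\cdots\,,
\]
natural in $X$. By the definition of a move, the composites of two consecutive arrows are naturally homotopic to $\kappa_i[j_i]$ and $\delta_{l_{i+1},l_i}[j_i]$. A diagram indexed by $\NN$ is determined by its objects and the homotopy classes of its successive arrows. Comparing the even and odd subsequences therefore yields a natural equivalence
\[
	N_\sfC(X_{|\sfC})\simeq N_\sfT(X_{|\sfT})\,,
\]
which sends $[u]$ to $[u\circ\alpha_0]$.

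The inclusion of a covering sieve in $\sfT$ is an equivalence at all sufficiently large objects, so $N_\sfT$ inverts it. Hence $N_\sfT$ factors through $a_\sigma$. By Lemma~\ref{lem:point}(2), it inverts $y_l\to(X_l)_{|\sfT}$. We obtain equivalences $N_\sfC\Phi(y_l)\simeq N_\sfT(y_l)$, natural in $l\in\sfT$, which act on $[\xi]$ as stated. They extend to $\PSh(\sfT)$ because both functors preserve colimits.
\end{proof}

\subsection{A presheaf with contractible stalk}

It remains to find a presheaf whose stalk is contractible, but which no sequence of moves can kill.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We continue under the assumption of Section~\ref{sec:moves}. This also covers $n<2$, as an $n$-site is then a $2$-site. By~\eqref{eq:stalk2} there exist $z_0\in\sfC$, $l_0\in\NN$ and morphisms
\[
	X_{l_0}\xrightarrow{\ \alpha_0\ }U_{z_0}\xrightarrow{\ \xi\ }X_0\,.
\]
Since $p^*X_0$ is connected, we can increase $l_0$ so that $\xi\circ\alpha_0\simeq b_{l_0,0}$. We fix these data.

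To every sequence $l_0<l_1<l_2<\cdots$ starting with this $l_0$, we associate the sequence $\zeta\in\NN^\NN$ given by
\[
	\zeta_{l_i}=l_{i+1}-l_i\quad\text{for all }i\,,\qquad\zeta_m=0\quad\text{for all other }m\,.
\]
Let $\Theta_m$ be the set of words $(\zeta_0,\ldots,\zeta_{m-1})$ that arise in this way. We define a $\sfV$-valued presheaf $Q$ on $\sfT$ as follows. Let $Q(m)$ be the graded vector space with basis $\Theta_m$, where the degree of a word is the sum of its entries. Using $C_*K\simeq\bigoplus_j\FF\,h_j$, we specify the action of $\delta_{m+1,m}$ by
\[
	Q(m)\otimes C_*K\longrightarrow Q(m+1)\,,\qquad
	w\otimes h_j\longmapsto
	\begin{cases}
		(w,j)&\text{if }(w,j)\in\Theta_{m+1}\,,\\
		0&\text{otherwise.}
	\end{cases}
\]
The base point acts by appending a zero. A word $w\in\Theta_m$ determines the first $l_i$ with $l_i\geq m$, because $l_0$ is fixed and each non-zero entry gives the distance to the next one. Every admissible continuation of $w$ has a non-zero entry in that place. So appending enough zeros sends $w$ to $0$, and $\colim_mQ(m)\simeq0$.

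Put $A=\Omega^\infty Q$. Then $p^*A$ is contractible, so $a_\tau\Phi A\simeq LA\simeq1$ by Lemma~\ref{lem:point}(1). By Lemma~\ref{lem:negligible}, $C_*\Phi A$ is negligible. The empty word is a point of $A(0)$, that is, a morphism $\mu\colon y_0\to A$. It gives a point $u=(\Phi\mu)(\xi)$ of $(\Phi A)(z_0)$. Some finite sequence of moves starting at $(z_0,l_0,\alpha_0)$ kills the homology class of $u$. We extend it to an infinite sequence by Lemma~\ref{lem:move}. Then $[u]=0$ in the homology of $N_\sfC(\Phi A)$. By Lemma~\ref{lem:compare} and naturality in $\mu$, it follows that
\[
	[\mu(b_{l_0,0})]=0\qquad\text{in the homology of }N_\sfT(A)\,.
\]

On the other hand, the counit $C_*A\to Q$ induces a morphism
\[
	N_\sfT(A)\longrightarrow\colim_i\Sigma^{-l_i}Q(l_i)\,.
\]
It sends $[\mu(b_{l_0,0})]$ to the class of the word $(0,\ldots,0)\in\Theta_{l_0}$. The $i$-th transition map $\delta_{l_{i+1},l_i}[j_i]$ appends the entry $j_i=l_{i+1}-l_i$, followed by $j_i-1$ zeros. At stage $i$ our class is therefore the word $(\zeta_0,\ldots,\zeta_{l_i-1})$, where $\zeta$ is associated to the sequence $l_0<l_1<\cdots$ of our positions. This is a basis element of $Q(l_i)$ for every $i$. So the class is non-zero in the colimit, a contradiction.
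\end{proof}

\begin{remark}
The existence of an $n$-site is not a local property of an $\infty$-topos. By Lemma~\ref{lem:point}, $X_0\to1$ is an effective epimorphism, and $\sfX_{/X_0}$ is a left exact localisation of $\PSh(\sfT_{/0})$. The non-empty mapping spaces of $\sfT_{/0}$ are the homotopy fibres of the inclusions $K^{\{m,\ldots,m'-1\}}\to K^{\{0,\ldots,m'-1\}}$, and these fibres are discrete. By Theorem~\ref{thm:A}, $\sfX_{/X_0}$ is therefore the $\infty$-category of sheaves on an ordinary site.
\qen
\end{remark}

\begin{remark}
Theorem~\ref{thm:B} is compatible with~\cite{Sheaf26}. On a site with untruncated mapping spaces, the argument of Lemma~\ref{lem:move} lifts only a finite skeleton of $K$. This skeleton has to be chosen before $l'$ is known, so it need not carry the class $h_{l'-l}$. In an $n$-site the whole of $K$ lifts at once, and the homology class can be chosen afterwards.
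\qen
\end{remark}

\end{document}
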